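# A short proof of Storm's theorem on the volume of convex cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Storm proved that a hyperbolic convex core with incompressible boundary has volume at least half the simplicial volume of its double. He also determined the equality case and showed that the bound is sharp along every pleating ray. We give short proofs of all three statements, including their pared versions. The lower bound comes from taking a centre of mass in each hyperbolic piece separately. Sharpness comes from a single bounded cocycle, and holds for every sequence whose bending laminations tend to zero.

## 1. Introduction

All 3-manifolds are orientable. Let $(M,P)$ be a connected pared 3-manifold with nonabelian fundamental group, and assume that $S=\overline{\partial M\setminus P}$ is nonempty and incompressible. Let $D(M,P)$ be the double of $M$ along $S$. Write $\operatorname{SV}$ for the Gromov norm, relative to the boundary, multiplied by the maximal volume $v_3$ of a hyperbolic tetrahedron. Put
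$$V=\tfrac12\operatorname{SV}(D(M,P)).$$

Let $N$ be a hyperbolic 3-manifold, $C_N$ its convex core, and $N^0$ the complement of its cusps. We say that $N$ *has the homotopy type of* $(M,P)$ if there is a homotopy equivalence of pairs from $(M,P)$ to $N^0$ together with some components of $\partial N^0$. We say that $N$ is *marked* if it is geometrically finite and comes with a homeomorphism $M\setminus P\to C_N$. Its bending lamination is then a measured lamination on $S$.

**Theorem.**

* **(a)** If $N$ has the homotopy type of $(M,P)$, then $\operatorname{Vol}C_N\ge V$.
* **(b)** If moreover $\operatorname{Vol}C_N=V>0$, then $\partial C_N$ is totally geodesic, every cusp of $N$ comes from $P$, and $(M,P)$ is acylindrical.
* **(c)** If $N_n$ are marked manifolds whose bending laminations tend to $0$, then $\operatorname{Vol}C_{N_n}\to V$.
* **(d)** If $\lambda$ is the bending lamination of a marked manifold, then for $0<\varepsilon<1$ there is a marked $N_\varepsilon$ with bending lamination $\varepsilon\lambda$, and $\operatorname{Vol}C_{N_\varepsilon}\to V$ as $\varepsilon\to0$.

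If $C_N$ is two-dimensional, then $V=0$ by (a), and sharpness holds with $N_\varepsilon=N$. So in all cases $V$ is the infimum of the convex core volumes. For $P=\emptyset$ this is Bonahon's conjecture.

### Previous proofs

Parts (a), (b) and (d) are due to Storm [St]. For (a) he smooths the doubled core, closes its cusps, bounds its entropy by Alexandrov geometry, and applies Souto's inequality. That inequality rests on the barycentre method [BCG] and on a degenerating family of nonpositively curved metrics; see [Pi] for a detailed proof. Part (b) also uses his earlier paper [St2]. For (d) he uses Hodgson–Kerckhoff deformation theory, Bonahon's Schläfli formula, the Canary–Minsky–Taylor compactness theorem, and an analysis of algebraic and geometric limits on each piece of the characteristic decomposition.

Agol, Storm and Thurston [AST] reproved the inequality and its rigidity, allowing compressible boundary, by minimal surfaces and Perelman's Ricci flow with surgery. Renormalized volume gives another approach to the infimum over convex cocompact structures. Vargas Pallete [VP] uses geometric limits, and Bridgeman, Brock and Bromberg [BBB] use a surgered gradient flow in the acylindrical case. I know of no second proof of (d) in general.

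### What is new

For the lower bound we keep Storm's doubling and the Jacobian estimate of [BCG], which we prove in full. The new step is to put no metric on the target as a whole. Each lifted hyperbolic piece gets its own partially defined barycentre map to $\mathbb H^3$. The domains are disjoint because two sets of mass less than $\frac12$ cannot cover a probability space. Cusps and the bent boundary need no approximation, and rigidity becomes a local argument.

For sharpness we never prove that the manifolds, or pieces of them, converge. We take all pointwise limits of straightened simplices at once and add their volume cocycles. The supports are disjoint, so the sum is still bounded by $v_3$. This proves (c), which is stronger than the limit in (d).

No entropy theorem, geometric flow, variation formula or compactness theorem for Kleinian groups is used in (a)–(c).

### Quoted results

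1. **Convex cores** [Th, Ch. 8], [EM], [Mo, §6]. If $\pi_1N$ is finitely generated and $\operatorname{Vol}C_N<\infty$, then $N$ is geometrically finite. If $C_N$ is also three-dimensional, it is a pared manifold minus its paring locus. Its boundary is a finite-area hyperbolic surface bent along a compactly supported measured lamination. The ends of its metric double are hyperbolic rank-two cusps.
2. **Geometric decomposition** [Mo], [Th, Ch. 6], [So]. A Haken manifold with empty or incompressible toral boundary splits along incompressible tori into Seifert pieces and finite-volume hyperbolic pieces. Its $\operatorname{SV}$ is the total volume of the hyperbolic pieces.
3. **Homotopy equivalences** [J], [CM, Ch. 5]. A pared homotopy equivalence preserves incompressibility of $S$. It can then be deformed to a homeomorphism between the complements of the characteristic submanifolds, and to a pared homeomorphism in the acylindrical case.
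4. **Dehn filling** [Th, Chs. 5–6], [NZ], [DM]. Filling does not increase $\operatorname{SV}$. Orbifold filling of sufficiently large order, along given slopes of a finite-volume hyperbolic manifold, gives a hyperbolic orbifold of strictly smaller volume.
5. **Analysis** [Re]. Jacobians are weakly continuous under uniform convergence of uniformly Lipschitz maps. A Lipschitz map of a domain in $\mathbb H^3$ into $\mathbb H^3$ with derivative in $SO(3)$ almost everywhere is the restriction of an isometry (Liouville's theorem).

The existence of $N_\varepsilon$ in (d) comes from the Bonahon–Otal–Lecuire theorem, as in [St]. That theorem is stated in §4 and used nowhere else.

## 2. The lower bound

Let $C$ be a three-dimensional geometrically finite convex core with nonempty incompressible boundary, and let $X$ be its metric double.

**Proposition A.** $\operatorname{Vol}X\ge\operatorname{SV}(X)$. If equality holds, then $\partial C$ is totally geodesic.

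Let $K\subset\mathbb H^3$ be the universal cover of $C$. The components of $\partial K$ are its *walls*. Each is intrinsically isometric to $\mathbb H^2$. The universal cover $Y$ of $X$ is a tree of copies of $K$, called *chambers*, glued along walls. Write $y\mapsto\bar y$ for the folding map $Y\to K$, and $\mathbb B=\mathbb H^3\cup\partial\mathbb H^3$.

### Volume growth

The following case of Bishop's inequality has a direct proof by unfolding billiard paths.

**Lemma 1.** A ball in $Y$ has at most the volume of a ball of the same radius in $\mathbb H^3$.

*Proof.* We may assume that the centre $p$ is interior to a chamber, which we identify with $K$. Choose a dense sequence in $\partial K$ and a support plane at each of its points. Let $K^m\supset K$ be the polyhedron cut out by the first $m$ planes. For a wall $W$, let $W^m$ be the part of $\partial K^m$ lying on planes that support $W$. Planes supporting different walls cut off disjoint closed half-spaces. Hence the sets $W^m$ are disjoint, and a path from $K^m$ to one of the $m$ planes must meet the corresponding $W^m$.

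Let $y$ be interior to a chamber, and let $W_1,\dots,W_k$ be the folded images of the walls separating $p$ from $y$. For large $m$, take a shortest path from $p$ to $\bar y$ that touches $W_1^m,\dots,W_k^m$ in order. Call its length $d_m(y)$. By density, $\limsup d_m(y)\le d(p,y)$.

This path is a broken geodesic in $K^m$. At each corner it obeys the law of reflection in every face plane through that corner, since otherwise it could be shortened. The law determines the plane, so the path is a billiard trajectory that meets no edge. Unfold it to a segment from $p$ to a point $e(y)\in\mathbb H^3$.

The segment determines the trajectory, and hence $y$. Thus $e$ is injective and piecewise isometric, so $\operatorname{Vol}\{d_m<R\}\le\operatorname{Vol}B_{\mathbb H^3}(R)$. Apply Fatou's lemma. ∎

Fix $2<s\le3$. By Lemma 1 there is a probability measure $\mu_y$ on $Y$ proportional to $e^{-s\,d(y,x)}dx$. It satisfies
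$$\mu_y\le e^{2s\,d(y,y')}\mu_{y'}.\tag{1}$$
Unit balls in $Y$ have volume bounded below, because the deck group acts cocompactly outside a union of hyperbolic horoballs. So Lemma 1 also gives $R=R(s)$ with
$$\mu_y(B(y,R))\ge\tfrac34\quad\text{for all }y.\tag{2}$$

### One barycentre map for each block

Cut $X$ into its open geometric pieces. Identify each hyperbolic piece with its complete hyperbolic model, preserving orientation and sending collars of the cutting tori to cusps by product maps.

A *block* $\Omega\subset Y$ is a component of the preimage of a hyperbolic piece. It is identified with $\mathbb H^3$, and its stabilizer $G_\Omega$ acts as a lattice. Each component of $Y\setminus\Omega$, called a *branch*, is attached along one lifted torus. Sending each branch to the corresponding parabolic point extends the identification to a continuous $G_\Omega$-equivariant map
$$q:Y\to\mathbb B.$$

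For $z\in\mathbb H^3$ and $\xi\in\mathbb B$, let $u(z,\xi)\in T_z\mathbb H^3$ be the position vector of $\xi$ in the Klein model centred at $z$. It points towards $\xi$ and has length $\tanh d(z,\xi)\le1$.

In the hyperboloid model, $u=-\nabla\log f$, where $f(z)=-\langle z,\xi\rangle$. Since $\operatorname{Hess}f=fI$, we have $\nabla u=-(I-u\otimes u)$. Writing $u=u(z,q(x))$, put
$$\Phi(y,z)=\int u\,d\mu_y(x),\qquad H(y,z)=\int u\otimes u\,d\mu_y(x).$$
Then $\operatorname{tr}H<1$, because $\mu_y(\Omega)>0$. So $-\Phi(y,\cdot)$ is the gradient of a strictly convex function with Hessian $I-H$, and it has at most one zero. Let $U_\Omega$ be the set of $y$ for which there is a zero, and call that zero $F(y)=F_\Omega(y)$.

By (1), $\Phi$ and $H$ are Lipschitz with universal constants. The implicit function theorem therefore gives the following.

> **(∗)** If $y\in U_\Omega$ and $H(y,F(y))\le(1-\theta)I$, then $F$ is defined and $L$-Lipschitz on $B(y,r)$, where $r,L>0$ depend only on $\theta>0$.

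**The open sets $U_\Omega$ are pairwise disjoint.** Let $y\in U_\Omega$. On a branch of $\Omega$, the vector $u(F(y),q(x))$ is a constant unit vector, while on $\Omega$ it has length less than $1$. Its mean is zero, so every branch has $\mu_y$-mass less than $\frac12$. But for distinct blocks $\Omega,\Omega'$, the branch of $\Omega$ containing $\Omega'$ and the branch of $\Omega'$ containing $\Omega$ cover $Y$.

**Lemma 2.** At almost every point of $U_\Omega$, $|\operatorname{Jac}F|\le(s/2)^3$. If $s\to2$ and $\operatorname{Jac}F\to1$ along a sequence of such points, then $H\to I/3$ and $\operatorname{dist}(dF,SO(3))\to0$.

*Proof.* By the theorems of Rademacher and Fubini, for almost every $y$ the vector $w=-\nabla_yd(y,x)$ exists for almost every $x$, and $|w|\le1$. Differentiating $\Phi(y,F(y))=0$ by dominated convergence gives
$$(I-H)\,dF=d_y\Phi=s\int u\otimes w\,d\mu_y.\tag{3}$$
Put $H'=\int w\otimes w\,d\mu_y$. By Cauchy–Schwarz, the last integral in (3) equals $H^{1/2}OH'^{1/2}$ for some $O$ with $\|O\|\le1$. Both $H$ and $H'$ have trace at most $1$, and hence determinant at most $1/27$.

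Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the eigenvalues of $H$. Newton's inequality gives $\sigma_2\ge\sqrt{3\sigma_1\sigma_3}\ge\sigma_1\sqrt{3\sigma_3}$. Thus
$$\det(I-H)=(1-\sigma_1)+\sigma_2-\sigma_3\ge\sqrt{3\sigma_3}-\sigma_3,$$
and
$$|\operatorname{Jac}F|\le s^3\,\frac{|\det O|\sqrt{\det H'}}{\sqrt3-\sqrt{\det H}}\le\frac{s^3}{8}.$$
Near equality forces $\det H$ and $\det H'$ to be near $1/27$, and $|\det O|$ to be near $1$. Then $H$ and $H'$ are near $I/3$, the matrix $O$ is nearly orthogonal, and $dF$ is near $(s/2)O$. ∎

**Lemma 3.** Almost every $z\in\mathbb H^3$ has a preimage under $F$ at which $\operatorname{Jac}F>0$.

*Proof.* Fix $z$ and use the Klein model centred at $z$, so that $\Phi(y,z)=\int q\,d\mu_y$. Let $E=\{|\xi|\le\frac12\}$. We claim that the convex hull of $q(B(y,R))$ misses $E$ for all $y$ outside a bounded set.

Choose a $G_\Omega$-invariant family of disjoint horoballs at the parabolic points, small enough to miss $E$. Let $T\subset\Omega$ be the complement of their interiors. If $B(y,R)$ misses $T$, its image lies in one closed horoball, and so does the hull.

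Otherwise, as $T/G_\Omega$ is compact, $B(y,R)\subset gB$ for a fixed compact set $B\subset Y$ and some $g\in G_\Omega$. The set $q(B)$ lies in a polyhedron $A$ spanned by finitely many points of $\mathbb H^3$ and parabolic points. Since $A\cap T$ is compact, only finitely many translates $gA$ meet $E$. This proves the claim.

By the claim and (2), for $y$ outside a bounded set and $0\le t\le1$,
$$|(1-t)\Phi(y,z)+t\,q(y)|\ge\tfrac34\cdot\tfrac12-\tfrac14>0.$$
So $\Phi(\cdot,z)$ has the same degree over $0$ as $q$, namely $1$. Its zeros are the points of $F^{-1}(z)$. Since $F$ is locally Lipschitz, for almost every $z$ all these points satisfy (3) and have nonzero Jacobian. By (3), their local degrees are the signs of $\operatorname{Jac}F$. One of them must be positive. ∎

### Proof of Proposition A

Define $J_s=\max(\operatorname{Jac}F_\Omega,0)$ on each $U_\Omega$, and $J_s=0$ elsewhere. The sets $U_\Omega$ are disjoint and are permuted by the deck group, so $J_s$ descends to $X$. Apply the area formula to $U_\Omega/G_\Omega\to\mathbb H^3/G_\Omega$ for one block over each hyperbolic piece. Lemmas 3 and 2 give
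$$\operatorname{SV}(X)=\sum\operatorname{Vol}(\mathbb H^3/G_\Omega)\le\int_XJ_s\le(s/2)^3\operatorname{Vol}X.$$
Letting $s\to2$ proves the inequality.

Suppose that equality holds. Then $J_s\to1$ in $L^1(X)$, and hence almost everywhere along a sequence $s\to2$. Take $r$ from (∗) with $\theta=\frac12$. Given a point $p$ on a wall, choose $y\in B(p,r/2)$ with $J_s(y)\to1$. For $s$ near $2$, let $F_s$ be the barycentre map whose domain contains $y$.

By Lemma 2 and (∗), the maps $F_s$ are defined and uniformly Lipschitz on $B(p,r/2)$. After composing with orientation-preserving isometries, a subsequence converges uniformly to a map $F_\infty$. By Lemma 2 and weak continuity, $\|dF_\infty\|\le1$ and $\operatorname{Jac}F_\infty=1$ almost everywhere. Thus $dF_\infty\in SO(3)$ almost everywhere.

A small ball about $p$ consists of two oppositely oriented copies of a convex neighbourhood of $\bar p$ in $K$. By Liouville's theorem, $F_\infty$ is given on these copies by isometries $g,g'$ of $\mathbb H^3$ of opposite orientation. They agree on the wall. So near $\bar p$ the wall is fixed by the orientation-reversing isometry $g^{-1}g'$, and therefore lies in a plane. ∎

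## 3. The upper bound

**Proposition B.** Let $C_n$ be the convex cores of marked manifolds whose bending laminations $\beta_n$ tend to $0$. Then $\limsup\operatorname{Vol}C_n\le V$.

If the walls were flat, we could develop the double into $\mathbb H^3$ by reflections and pull back the volume cocycle. Here they are flat only in the limit, and the limit depends on the basepoints. We will use all basepoints at once.

### Light bending

The next lemma is an elementary relative of estimates of Lecuire [L] and Series.

**Lemma 4.** Let $\alpha$ be an intrinsic geodesic in a wall, with endpoints $y,y'$, possibly at cusps. Suppose the leaves meeting $\alpha$ have total measure $\delta\le1$. Let $\Pi,\Pi'$ be support planes at $y,y'$, when these points are finite.

1. The Hausdorff distance from $\alpha$ to the chord $[y,y']$ is at most $\delta$.
2. The chord makes an angle of at most $\delta$ with $\Pi$.
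3. If $y,y'$ lie in a fixed compact set, then an isometry within $O(\delta)$ of the identity carries $\Pi$ to $\Pi'$.

*Proof.* Bending along a lamination is a limit of bending along finitely many leaves [EM]. So we may assume that $\alpha$ is a finite broken geodesic whose exterior angles have sum at most $\delta$.

Consider the angle between $\alpha$ and the direction pointing away from $y$. It starts at $0$, does not increase along segments, and increases at a corner by at most the exterior angle. The same holds from the other end.

This gives (2). It also shows that the chord subtends an angle of at least $\pi-\delta$ at each interior point of $\alpha$. The distance $h$ from that point to the chord therefore satisfies $\sinh h\le\tan(\delta/2)\le\delta$. As $\alpha$ projects onto the chord, (1) follows. Finally, $\Pi$ and $\Pi'$ differ by a product of rotations of total angle at most $\delta$, about axes meeting $\alpha$. With (1), this gives (3). ∎

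Let $K_n$ be the universal cover of $C_n$ and $\rho_n$ its holonomy, chosen so that the marking preserves orientation. A *wall* of $\widetilde M$ is a component of the preimage of $S$.

Fix a complete finite-area hyperbolic metric on the interior of $S$, and realize the $\beta_n$ geodesically. They all lie in one compact set. Their convergence to $0$ means that the lifted leaves meeting any given compact set have total measure tending to $0$.

Choose $\rho_n$-equivariant maps $x_n:\widetilde M\to\mathbb B$, not necessarily continuous, as follows.

* Send each component of the preimage of $P$ to its parabolic point.
* For any other point $v$ of a wall, choose a complementary region of the lifted $\beta_n$ within distance $1$ of $v$. Send $v$ into the corresponding open flat piece of $\partial K_n$.
* Send the remaining points anywhere in $K_n$.

For a finite subset $A$ of a wall $W$, let $A_n$ be the intrinsic convex hull of $x_n(A)$ in the corresponding wall of $K_n$. Call the sequence $(A_n)$ a *patch* of $W$. A leaf meeting $A_n$ separates two points of $x_n(A)$. In the fixed metric, that leaf therefore meets a compact set depending only on $A$. Hence
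$$\text{the total measure of the leaves meeting }A_n\text{ tends to }0.\tag{4}$$

### Straightening

Let $\operatorname{vol}:\mathbb B^4\to[-v_3,v_3]$ be the signed volume of the convex hull. It is a cocycle, and it is continuous at non-coplanar quadruples [Ra, §11.4]. Each face of a tetrahedron has area at most $\pi$, so normal coordinates on the faces give
$$\operatorname{Vol}\{\text{points of a tetrahedron within }\eta\text{ of its boundary}\}\le4\pi\eta\cosh^2\eta.\tag{5}$$

Fix a triangulation of $M$ in which $P$ is a full subcomplex. Represent each tetrahedron by the positively ordered quadruple $\tau$ of vertices of a lift.

**Lemma 5.** $\operatorname{Vol}C_n-\sum_\tau\operatorname{vol}(x_n\tau)\to0$.

*Proof.* Let $f_n:M\setminus P\to C_n$ be the straight map with vertices given by $x_n$. Let $g_n:S\setminus P\to\partial C_n$ be the straight map for the intrinsic geometry of the walls. In both cases use projectivized affine maps in the hyperboloid model, with equivariantly chosen null vectors at the cusps. Both maps are proper. The map $g_n$ is properly homotopic to the marking along intrinsic geodesics, so it has degree one.

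The $g_n$-images of a lifted triangle of $S$ form a patch $(A_n)$. By (4) and Lemma 4, all chords of $A_n$ lie within some $\delta_n\to0$ of $A_n$. The convex hull of a set in $\mathbb H^3$ is obtained by taking chords twice. By convexity of the metric, the hull of $A_n$ therefore lies within $2\delta_n$ of $A_n$. This hull contains the geodesic homotopy from $f_n$ to $g_n$ on the triangle.

There are finitely many triangles. So for some positive $\eta_n\to0$, the restriction of $f_n$ to the boundary is properly homotopic to $g_n$ inside
$$E_n=\{x\in C_n:d(x,\partial C_n)\le\eta_n\}.$$
Thus $f_n$ has degree one over $C_n\setminus E_n$. By (5), the parts of the straight tetrahedra lying over $E_n$ have total volume $O(\eta_n)$.

It remains to bound $\operatorname{Vol}E_n$. Integrate, over $y\in\partial C_n$, the volume measure of the immersed ball of radius $2\eta_n$ about $y$. The result has total mass $O(\eta_n^3)$, since $\partial C_n$ has area $2\pi|\chi(S)|$. Its density on $E_n$ is at least the area of a disc of radius $\eta_n$ in a wall, which exceeds $\pi\eta_n^2$. So $\operatorname{Vol}E_n=O(\eta_n)$. ∎

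### The cocycle

Fix a nonprincipal ultrafilter on $\mathbb N$. In the rest of this section, $\lim$ denotes the limit along it. For any sequence $a=(a_n)$ in $\operatorname{Isom}^+\mathbb H^3$, define
$$x_a:\widetilde M\to\mathbb B,\qquad x_a(v)=\lim a_nx_n(v).$$
For each wall $W$ we define a map $r_{a,W}:\mathbb B\to\mathbb B$ that fixes $x_a(W)$ pointwise.

* If $x_a(W)$ is a single ideal point, let $r_{a,W}$ be the constant map to that point.
* Otherwise there are $v,v'\in W$, possibly equal, for which the chords $a_n[x_n(v),x_n(v')]$ stay at bounded distance from the origin along the ultrafilter. By (4) and Lemma 4(1), some patch of $W$ contains points $y_n$ with $\lim a_ny_n\in\mathbb H^3$. Choose support planes $\Pi_n$ at $y_n$, and let $r_{a,W}$ be the reflection in $\Pi=\lim a_n\Pi_n$.

Any two patches of $W$ lie in a common patch. So in the second case, Lemma 4(3) shows that $\Pi$ is independent of all choices, and Lemma 4(2) shows that its closure contains $x_a(W)$.

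The universal cover $Z$ of $D(M,P)$ is a tree of chambers, each a copy of $\widetilde M$. Let $z\mapsto\bar z$ be the folding map. For a chamber $c$, put $\epsilon(c)=\pm1$ according as folding preserves or reverses its orientation. Define
$$\phi_{c,a}:Z\to\mathbb B,\qquad \phi_{c,a}(z)=r_{a,W_1}\circ\cdots\circ r_{a,W_k}\bigl(x_a(\bar z)\bigr),$$
where $W_1,\dots,W_k$ are the folded images of the walls crossed on the way from $c$ to a chamber containing $z$. This is well defined on walls, because $r_{a,W}$ fixes $x_a(W)$. It is constant on each component of $\partial Z$. Put
$$\kappa_{c,a}(z_0,\dots,z_3)=\epsilon(c)\operatorname{vol}\bigl(\phi_{c,a}(z_0),\dots,\phi_{c,a}(z_3)\bigr).$$
If $c,c'$ are adjacent along a wall that folds to $W$, then
$$r_{a,W}\text{ is a reflection}\ \Longrightarrow\ \kappa_{c,a}=\kappa_{c',a}.\tag{6}$$

Let $\mathcal K$ be the *set* of all the functions $\kappa_{c,a}$, so that repetitions are discarded. Each is a cocycle. The deck group permutes $\mathcal K$: if a deck transformation $g$ folds to $\gamma\in\pi_1M$, then $\phi_{gc,a}\circ g=\phi_{c,a'}$ with $a'_n=a_n\rho_n(\gamma)$.

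**Lemma 6.** On any quadruple, at most one member of $\mathcal K$ is nonzero.

*Proof.* Write two distinct members as $\kappa_{c,a}$ and $\kappa_{c',a'}$, with $c,c'$ as close as possible in the tree. We find ideal points $p,p'$ such that
$$\text{every }z\in Z\text{ satisfies }\ \phi_{c,a}(z)=p\ \text{ or }\ \phi_{c',a'}(z)=p'.\tag{7}$$
This suffices, since one of the two images of any quadruple then has a repeated vertex.

Suppose $c\ne c'$. By (6) and minimality, the first wall from $c$ towards $c'$ gives a constant map for $a$, say with value $p$. Likewise the first wall from $c'$ towards $c$ gives a constant map for $a'$, with value $p'$. Every chamber lies beyond the former wall as seen from $c$, or beyond the latter as seen from $c'$. This gives (7).

Suppose $c=c'$. The sequence $b_n=a'_na_n^{-1}$ has no limit in $\operatorname{Isom}^+\mathbb H^3$, since otherwise the two cocycles would agree. So there are ideal points $p,p'$ such that $b_n\to p'$ locally uniformly on $\mathbb B\setminus\{p\}$. Every pair $(x_a(v),x_{a'}(v))$ therefore lies in
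$$\Lambda=(\{p\}\times\mathbb B)\cup(\mathbb B\times\{p'\}).$$
To obtain (7), it remains to check that each $r_{a,W}\times r_{a',W}$ maps $\Lambda$ into itself. This is clear if $x_a(W)=\{p\}$ or $x_{a'}(W)=\{p'\}$. Otherwise some $v\in W$ has $x_a(v)\ne p$, so $x_{a'}(v)=p'$, and $r_{a',W}$ fixes $p'$. By symmetry, $r_{a,W}$ fixes $p$. So $\Lambda$ is again preserved. ∎

### Proof of Proposition B

Let $\kappa$ be the sum of the members of $\mathcal K$. By Lemma 6, it is an invariant cocycle with $|\kappa|\le v_3$. Evaluating it on the vertices of lifted simplices gives a singular cocycle on $D(M,P)$ that vanishes on the boundary. By the definition of the Gromov norm,
$$\langle\kappa,[D(M,P)]\rangle\le\operatorname{SV}(D(M,P))=2V.\tag{8}$$

We compute the left side on the doubled triangulation. Let $\hat\tau$ be a positively oriented copy of $\tau$ in a chamber $c$, so that $\kappa_{c,a}(\hat\tau)=\operatorname{vol}(x_a\tau)$. We claim that
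$$\kappa(\hat\tau)=\lim\operatorname{vol}(x_n\tau).$$

Suppose some $\kappa_{c',a}(\hat\tau)$ is nonzero. Then no wall between $c'$ and $c$ gives a constant map, so $\kappa_{c',a}=\kappa_{c,a}$ by (6). Thus $x_a\tau$ is not coplanar, and the claim follows from Lemma 6 and continuity of $\operatorname{vol}$.

Suppose instead that all members of $\mathcal K$ vanish on $\hat\tau$. If the limit were nonzero, then by (5) the tetrahedra $x_n\tau$ would contain balls of a fixed radius. Choosing $a_n$ to move their centres to the origin would give $\kappa_{c,a}(\hat\tau)\ne0$. So both sides vanish, and the claim holds.

By the claim and Lemma 5, the left side of (8) is $2\lim\operatorname{Vol}C_n$. Since the ultrafilter was arbitrary, $\limsup\operatorname{Vol}C_n\le V$. ∎

## 4. Proof of the Theorem

The remaining reductions are topological and mostly follow [St].

**(a)** We may assume that $N$ is geometrically finite. Let $(M',Q)$ be its pared manifold, and let $P'\subset Q$ consist of the components corresponding to $P$. By quoted result 3, $\partial M'\setminus P'$ is incompressible, and hence so is $\partial M'\setminus Q$.

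Characteristic submanifolds double to Seifert manifolds, so the same result shows that $D(M,P)$ and $D(M',P')$ have the same hyperbolic pieces. Also, $D(M',P')$ is a Dehn filling of $D(M',Q)$. Therefore
$$2V=\operatorname{SV}(D(M',P'))\le\operatorname{SV}(D(M',Q))\le2\operatorname{Vol}C_N.\tag{9}$$
The last inequality is Proposition A if $C_N$ is three-dimensional. Otherwise $D(M',Q)$ is a circle bundle, and its simplicial volume is zero.

**(b)** Equality holds throughout (9). By Proposition A, $\partial C_N$ is totally geodesic, so the double $X$ of $C_N$ is hyperbolic.

Suppose $Q\ne P'$. Orbifold filling of large order then gives a hyperbolic orbifold $\mathcal O$ with $\operatorname{Vol}\mathcal O<\operatorname{Vol}X$, whose underlying space is the interior of $D(M',P')$. By Selberg's lemma, $\mathcal O$ has a manifold cover of some finite degree $d$. This cover maps to $D(M',P')$ with degree $d$. Hence $2V\le\operatorname{Vol}\mathcal O<\operatorname{Vol}X=2V$, a contradiction.

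So $Q=P'$. An essential annulus in $(M',P')$ would double to an essential torus in the hyperbolic manifold $X$. Thus $(M',P')$ is acylindrical, and by quoted result 3 so is $(M,P)$.

**(c)** Combine Propositions A and B.

**(d)** Record rank-one cusps as closed leaves of weight $\pi$. Bonahon and Otal [BO] and Lecuire [L] proved that a measured lamination $\alpha$ on the non-toral part of $\partial M$ is the bending lamination of a non-Fuchsian geometrically finite structure if and only if:

1. its closed leaves have weight at most $\pi$;
2. $i(\partial A,\alpha)$ is bounded away from $0$ over all essential annuli and Möbius bands $A$;
3. $i(\partial D,\alpha)>2\pi$ for every essential disc $D$.

Let $p$ be the union of the cores of the annuli in $P$. By hypothesis, $\alpha=\lambda+\pi p$ satisfies these conditions. Then
$$\varepsilon\lambda+\pi p=\varepsilon\alpha+(1-\varepsilon)\pi p$$
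satisfies the first two. It satisfies the third provided that $i(\partial D,p)\ge2$ for every essential disc $D$.

This intersection number is nonzero because $S$ is incompressible. If it were $1$, banding two copies of $D$ along $p$ would give a disc whose boundary misses $p$ and cuts off a punctured torus in $\partial M$. That component of $\partial M$ has genus at least two, so this disc would compress $S$, which is impossible.

Thus $N_\varepsilon$ exists. Its leaves of weight $\pi$ are exactly $p$, so it is marked by $(M,P)$. The limit follows from (c). ∎
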